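\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}

\begin{document}

\begin{center}
{\large\bf Perfect teleportation of photonic quantum bits\\ with finite squeezing and Gaussian feedforward}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\boldmath
Squeezed light supplies entanglement on demand, and it has been used to teleport a single-photon qubit without post-selection~\cite{Takeda}. With a finite squeezing parameter $r$, however, even an ideal version of this hybrid teleporter loses the photon with probability $1/\cosh^2r$. General entanglement conversion~\cite{Nielsen,Fong} can remove the error, but it calls for non-Gaussian operations at both stations. Here we show theoretically that one non-Gaussian station is enough. With the same entangled beams and a suitable measurement by the sender, Gaussian feedforward restores every input qubit with unit fidelity and unit probability once the squeezing reaches 10.8~dB. If the receiver has only displacements and passive optics, the loss probability falls to $\exp(-2\sinh^2r)$ at any squeezing level, and no heralded protocol does better. If instead the homodyne sender is kept, one photon-blockaded rotation at the receiver reduces the error quadratically, and no Gaussian sender improves on this scaling. For ideal states at the squeezing level of the original experiment, modifying only the receiver raises the fidelity from 0.69 to 0.96, while modifying the sender raises it above 0.99. Both values exceed a bound that we derive for all fully Gaussian teleporters.}

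\bigskip

Quantum teleportation~\cite{Bennett} of a photon is hindered by the lack of a complete linear-optical Bell-state measurement (BSM)~\cite{Lutkenhaus}. Entangled ancillae of $n$ photons lower the failure probability to order $1/n$~\cite{KLM,Grice}, or the infidelity to order $1/n^2$~\cite{Franson}, and an ancilla-boosted teleporter has been demonstrated~\cite{DAurelio}. Continuous-variable (CV) teleportation~\cite{BK} relies instead on Gaussian entanglement and homodyne detection. Takeda \textit{et al.}~\cite{Takeda} applied it to a dual-rail qubit,
\begin{equation}
\ket\psi=\psi_1\ket{1,0}+\psi_2\ket{0,1},
\end{equation}
consuming one two-mode squeezed pair $\sqrt{1-q^2}\sum_nq^n\ket{n,n}$ per rail. We write
\[
q=\tanh r,\qquad N=\sinh^2r,\qquad \eps=1-q^2=\frac1{N+1},
\]
and denote the vacuum of both rails by $\ket0$. At feedforward gain $q$, their teleporter ideally acts as
\begin{equation}
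\proj\psi\longrightarrow(1-\eps)\proj\psi+\eps\proj0 .
\label{eq:old}
\end{equation}

Later work optimized the gain~\cite{Gain}, found the limits set by optical loss~\cite{Lie}, and proposed a hybrid BSM that works probabilistically~\cite{He}. Nonlinear processing of the homodyne signals has been studied for other non-Gaussian inputs~\cite{Kala}. The error in Eq.~(\ref{eq:old}) is not caused by a shortage of entanglement. By majorization~\cite{Nielsen}, unrestricted local operations yield a Bell pair with certainty as soon as the largest Schmidt weight, here $\eps^2$, is at most $1/2$. Optimal conversion of squeezed pairs has recently been treated by Fong, Tullu and Lau~\cite{Fong}. The standard majorization protocol, however, leaves the receiver's qubit in an outcome-dependent pair of Fock states. Turning it into a single photon is again a non-Gaussian task.

We ask what is possible when one station, either the sender (Alice) or the receiver (Bob), remains Gaussian. A Gaussian station may use vacuum ancillae, displacements, interferometers, squeezers and homodyne detectors, with settings that depend arbitrarily on earlier results. Classical messages go from Alice to Bob. Our figure of merit is the fidelity $F=\int d\psi\braket{\psi|\rho_{\rm out}|\psi}$, averaged over the Bloch sphere and evaluated in the full Fock space, so that vacuum and multi-photon terms count as errors. If both stations are Gaussian, then
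\begin{equation}
F\le1-\eps/6,
\label{eq:gauss}
\end{equation}
however many pairs of squeezing $r$ they share (see supplementary discussion). No gain tuning or adaptive homodyning can therefore change the scaling of Eq.~(\ref{eq:old}).

First we keep Bob Gaussian. Before he hears from Alice, his two modes are in the thermal state $\tau=\eps^2q^{2\hat n}$, where $\hat n$ is their total photon number. Let $P$ project onto the qubit subspace, and suppose that
\begin{equation}
\tau=\int m(dk)\,G_k\frac P2G_k^\dagger+p\proj0,
\label{eq:mix}
\end{equation}
where the $G_k$ are Gaussian unitaries and $m$ is a positive measure. Alice holds a purification of $\tau$, so she can steer Bob's modes into this ensemble~\cite{HJW}. With probability $1-p$ she then shares with him a Bell pair whose remote half is distorted only by the known operation $G_k$. She performs a BSM on her half and the input, and Bob undoes $G_k$ and a Pauli operation (see Methods). The problem is thus to build thermal light out of Gaussian-transformed single photons.

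Consider a \emph{linear receiver}, which applies only a displacement and a lossless two-mode interferometer. Let $\sigma_n$ be the state $P/2$ after a random Gaussian displacement that adds $n$ photons per mode on average. The key identity is
\begin{equation}
\tau=\int_0^N2e^{-2(N-n)}\sigma_n\,dn+e^{-2N}\proj0 .
\label{eq:key}
\end{equation}
It yields the teleporter
\begin{equation}
\proj\psi\longrightarrow(1-p)\proj\psi+p\proj0,\qquad p=e^{-2N}=\exp(-2\sinh^2r).
\label{eq:new}
\end{equation}
This has the form of Eq.~(\ref{eq:old}) and uses the same two pairs, but the vacuum term is now doubly exponentially small in $r$, and Alice knows when it occurs. The value of $p$ is exactly optimal among protocols with a linear receiver in which Alice announces the failures and all other runs are error-free.

Alice can also avoid failures altogether at the price of a small distortion. The least infidelity attainable with a linear receiver satisfies
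\begin{equation}
\frac{e^{-4N}}6\le1-F\le\frac{1-\eps^2}{1-p}\Big(\eps-\sqrt{\eps^2-p}\Big)^2\le(N+1)^2e^{-4N}.
\label{eq:det}
\end{equation}
Its exponent is therefore $4N$, and it never vanishes.

Remarkably, a weak squeezer removes the remaining error completely. We construct a decomposition (\ref{eq:mix}) with $p=0$ in which each $G_k$ contains either no squeezing or 3~dB of squeezing per rail. It gives our main result,
\begin{equation}
\proj\psi\longrightarrow\proj\psi\qquad\text{whenever}\quad\sinh^2r\ge\tfrac52 .
\label{eq:perfect}
\end{equation}
The condition holds for $r\ge1.24$, or 10.8~dB. The resource is Gaussian and has finite energy, Bob applies only a Gaussian unitary, and every run delivers the exact single-photon qubit. Some threshold is unavoidable: with two pairs and Gaussian unitary corrections, perfect teleportation requires $\sinh^2r>1$, or about 7.7~dB.

Next we keep Alice Gaussian, with exactly the homodyne BSM of Ref.~\cite{Takeda}. For a given result $\beta\in\mathbb C^2$ on the two rails, the output at gain $q$ is a pure state~\cite{Ide} proportional to
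\begin{equation}
q\ket\psi+\eps\,(\beta^\dagger\psi)\ket0 .
\label{eq:cond}
\end{equation}
The vacuum in Eq.~(\ref{eq:old}) looks like irreversible loss only because $\beta$ has been averaged out. Bob knows $\beta$, so he can rotate the vacuum amplitude back into the single-photon mode from which it came. This is an instance of the polar-decomposition recovery of Refs.~\cite{Banaszek,GW}; see Ref.~\cite{Lee} for its probabilistic counterpart. The resulting deterministic fidelity is, for every input,
\begin{equation}
F=\frac23+\frac q3\int_0^\infty se^{-s}\sqrt{q^2+\eps s}\;ds=1-\frac{\eps^2}4+O(\eps^3).
\label{eq:rot}
\end{equation}
No non-adaptive Gaussian sender does better, whatever the receiver and however many pairs are shared. Adaptive Gaussian senders obey
\begin{equation}
F\le\frac{2+\sqrt{1-\eps^2}}3\le1-\frac{\eps^2}6 .
\label{eq:adapt}
\end{equation}
The two stations thus play different roles. A Gaussian sender rules out perfect teleportation at every finite squeezing level, whereas a Gaussian receiver does not.

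\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $r=0.71$ & $r=1.01$ & $r=1.56$\\ \hline
CV teleporter at gain $q$, Eq.~(\ref{eq:old}) & 0.373 & 0.586 & 0.838\\
CV teleporter at the best fixed gain & 0.53 & 0.69 & 0.88\\
Bound for two Gaussian stations, Eq.~(\ref{eq:gauss}) & $\le0.896$ & $\le0.932$ & $\le0.973$\\ \hline
Homodyne sender, Eq.~(\ref{eq:rot}) & 0.918 & 0.964 & 0.994\\
Linear receiver with failures, Eq.~(\ref{eq:new}) & 0.696 & 0.941 & 0.99997\\
Linear receiver without failures, Eq.~(\ref{eq:det}) & $\ge0.905$ & $\ge0.994$ & $\ge1-10^{-8}$\\
Receiver with squeezers, Eq.~(\ref{eq:perfect}) & -- & -- & 1\\ \hline
\end{tabular}
\caption{{\bf Theoretical fidelities.} The formulas are evaluated for pure states at the three squeezing parameters of Ref.~\cite{Takeda}. The second row is the maximum over the gain $g$ of $\eps^2[(1-gq)^2(g-q)^2+g^2\eps^2]/(1+g^2-2gq)^4$~\cite{Takeda,Gain}.}
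\label{tb}
\end{table}

Table~\ref{tb} compares the protocols. Its entries should not be compared directly with the measured fidelities of 0.79--0.82~\cite{Takeda}, which refer to mixed inputs and lossy beams. For the linear receiver, a transmission $\eta$ of both beams on Bob's side only rescales his displacement by $\sqrt\eta$ and multiplies the qubit fraction in Eq.~(\ref{eq:new}) by $\eta$. We do not treat loss on Alice's side or phase noise.

The protocols also differ in their technical demands. Squeezing of 15~dB~\cite{Vahlbruch} and the unsqueezing of single photons~\cite{Miwa} have both been reported. The sender in Eqs.~(\ref{eq:new})--(\ref{eq:perfect}), however, needs general control of her modes, including a complete qubit BSM. We give her measurement operators explicitly, but no compact optical circuit for them. Equation~(\ref{eq:rot}) requires much less: if Bob stores the vacuum and the two qubit states coherently in a three-level memory, his correction is a single Rabi pulse.

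In conclusion, finitely squeezed light and Gaussian feedforward suffice for perfect, deterministic teleportation of a photonic qubit. We have also found the optimal error scaling for a linear receiver and for a Gaussian sender. The exact threshold for perfect transfer, between 7.7 and 10.8~dB, remains to be determined.

\section*{METHODS}

To turn Eq.~(\ref{eq:mix}) into a protocol, write the two pairs as $\ket\Psi=\sum_{\mathbf n}\ket{\mathbf n}\otimes\tau^{1/2}\ket{\mathbf n}$, where $\mathbf n$ runs over the two-mode Fock basis. Alice measures her two modes with the operators
\begin{equation}
M_k=\frac1{\sqrt2}\big(\tau^{-1/2}G_kP\big)^T,\qquad M_{\rm fail}=\frac{\sqrt p}{\eps}\proj0,
\label{eq:M}
\end{equation}
where the transpose refers to that basis. Multiplying Eq.~(\ref{eq:mix}) by $\tau^{-1/2}$ on both sides and transposing gives the completeness relation $\int m(dk)M_k^\dagger M_k+M_{\rm fail}^\dagger M_{\rm fail}=1$. The $M_k$ that we use are bounded (see supplementary discussion). Since $(X^T\otimes1)\sum_{\mathbf n}\ket{\mathbf n}\ket{\mathbf n}=(1\otimes X)\sum_{\mathbf n}\ket{\mathbf n}\ket{\mathbf n}$, we have
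\begin{equation}
(M_k\otimes1)\ket\Psi=(1\otimes G_k)\ket\Phi,\qquad
\ket\Phi=\frac{\ket{1,0}\ket{1,0}+\ket{0,1}\ket{0,1}}{\sqrt2}.
\end{equation}
This step does not involve the input. Alice then performs a complete BSM on the input and her half of $\ket\Phi$, and sends both results. Bob applies $G_k^\dagger$, followed by the Pauli correction of Ref.~\cite{Bennett}. For a dual-rail qubit the latter consists of a swap of the rails and phase shifts. After the outcome ``fail'', which has probability $p$, he does nothing and holds the vacuum.

For the homodyne sender, the transfer operator of the two rails at gain $q$ is~\cite{Ide}
\begin{equation}
\frac\eps\pi D(q\beta)\,q^{\hat n}D(-\beta)=\frac\eps\pi e^{-\eps|\beta|^2/2}\,q^{\hat n}\exp(\eps\beta^\dagger a),
\end{equation}
where $D$ is the two-mode displacement operator and $a=(a_1,a_2)^T$ contains the annihilation operators. This gives Eq.~(\ref{eq:cond}). Let $\ket u$ be the qubit state with amplitudes $\beta/|\beta|$, and let $\ket{u_\perp}$ be the orthogonal qubit state. Bob applies
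\begin{equation}
R=\exp\big[\theta(\ket u\!\bra0-\ket0\!\bra u)\big],\qquad\tan\theta=\eps|\beta|/q,
\end{equation}
which is a displacement with all two-photon states blocked. With $s=\eps|\beta|^2$, the state (\ref{eq:cond}) becomes $X\ket\psi$, where
\[
X=\sqrt{q^2+\eps s}\,\proj u+q\proj{u_\perp}.
\]
Under the weight $(\eps/\pi)^2e^{-\eps|\beta|^2}d^4\beta$, the direction $u$ is uniform and $s$ has density $se^{-s}$, with mean 2. The average of $|\!\braket{\psi|X|\psi}\!|^2$ over $u$ is
\[
\frac{(\Tr X)^2+\Tr X^2}6=\frac{2q^2+\eps s+q\sqrt{q^2+\eps s}}3 .
\]
Averaging over $s$ gives Eq.~(\ref{eq:rot}).

\clearpage
\begin{center}
{\large\bf Supplementary Information}
\end{center}

\section{Supplementary Discussion}

\subsection{Thermal light from displaced photons}

We derive Eq.~(\ref{eq:key}) and the upper bounds in Eq.~(\ref{eq:det}).

A two-mode state is determined by its characteristic function $\chi(\xi)=\Tr[\rho D(\xi)]$, with $\xi\in\mathbb C^2$. Put $v=|\xi|^2/2$. The characteristic functions of the vacuum, of $\tau$ and of $P/2$ are
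\begin{equation}
e^{-v},\qquad e^{-(2N+1)v},\qquad(1-v)e^{-v},
\label{eq:chi}
\end{equation}
respectively. A fixed displacement multiplies $\chi$ by a phase. A random displacement with density $g_n(\beta)=(\pi n)^{-2}e^{-|\beta|^2/n}$ multiplies it by $e^{-2nv}$. Hence
\[
\sigma_n=\int d^4\beta\,g_n(\beta)D(\beta)\frac P2D(\beta)^\dagger
\]
has the characteristic function $(1-v)e^{-(2n+1)v}$. Now
\begin{equation}
\frac{d}{dn}\Big[e^{-2(N-n)}e^{-(2n+1)v}\Big]=2e^{-2(N-n)}(1-v)e^{-(2n+1)v}.
\end{equation}
Integration from $0$ to $N$ proves Eq.~(\ref{eq:key}). This is a decomposition (\ref{eq:mix}) with $G_\beta=D(\beta)$ and the positive density $\int_0^N2e^{-2(N-n)}g_n(\beta)\,dn$, so Eq.~(\ref{eq:new}) follows.

The same calculation applies to one photon in $d$ rails, teleported with $d$ pairs. The factor $1-v$ becomes $1-2v/d$ and the weight becomes $d\,e^{-d(N-n)}$. The generalized Pauli corrections are still passive, and the failure probability is $e^{-dN}$.

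To eliminate the failures for a qubit, put $p=e^{-2N}$ and $\tau'=(\tau-p\proj0)/(1-p)$. This state is diagonal in the Fock basis, and it has full rank because $p<\eps^2$. By Eq.~(\ref{eq:key}), it is a mixture of displaced copies of $P/2$ alone. Let Alice use the operators $M_k$ of Eq.~(\ref{eq:M}) built from $\tau'$. The protocol would then be perfect with the resource $\ket{\Psi'}=\sum_{\mathbf n}\ket{\mathbf n}\otimes\tau'^{1/2}\ket{\mathbf n}$. Fidelity cannot decrease under a quantum channel, so with the actual resource every input is transferred with fidelity at least $|\!\braket{\Psi|\Psi'}\!|^2$.

The vacuum weights of $\tau$ and $\tau'$ are $w=\eps^2$ and $w'=(\eps^2-p)/(1-p)$, and their other parts are proportional. Thus $\braket{\Psi|\Psi'}=\sqrt{ww'}+\sqrt{(1-w)(1-w')}$, and
\begin{equation}
1-|\!\braket{\Psi|\Psi'}\!|^2=\Big(\sqrt{w(1-w')}-\sqrt{w'(1-w)}\Big)^2=\frac{1-\eps^2}{1-p}\Big(\eps-\sqrt{\eps^2-p}\Big)^2 .
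\end{equation}
The prefactor is at most 1, and $\eps-\sqrt{\eps^2-p}\le p/\eps$. This proves both upper bounds in Eq.~(\ref{eq:det}).

\subsection{Exact decomposition with weak squeezing}

We now prove Eq.~(\ref{eq:perfect}). It is enough to treat $N=5/2$, for which $\tau$ has the characteristic function $e^{-6v}$. A decomposition for any larger $N$ then follows by applying a further random displacement with density $g_{N-5/2}$.

We prepare a state $\sigma_{\rm sq}$ from $P/2$ in three steps.
\begin{itemize}
\item Apply the 3-dB squeezer $S$ defined by $S^\dagger D(\xi)S=D(\sqrt2\,{\rm Re}\,\xi+i\,{\rm Im}\,\xi/\sqrt2)$.
\item Apply the random Gaussian displacement that multiplies $\chi$ by $\exp(-2|{\rm Re}\,\xi|^2-\frac34|{\rm Im}\,\xi|^2)$.
\item Apply a Haar-random two-mode interferometer.
\end{itemize}
By construction, $\sigma_{\rm sq}$ is a mixture of states $G(P/2)G^\dagger$ with Gaussian $G$. Put $t=4|{\rm Re}\,\xi|^2/|\xi|^2$. The first step replaces $v$ in $(1-v)e^{-v}$ by $(4+3t)v/8$, and the second contributes the factor $e^{-(12+5t)v/8}$. The third averages $\xi$ over a sphere in $\mathbb R^4$. For a uniform point on the unit sphere in $\mathbb R^4$, the sum of the squares of two coordinates is uniform on $[0,1]$. Therefore
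\begin{equation}
\chi_{\rm sq}=\frac14\int_0^4\Big(1-\frac{4+3t}8\,v\Big)e^{-(2+t)v}\,dt .
\end{equation}

Next we use the identity
\begin{equation}
\frac d{dt}\Big[(e^t-1+3t)e^{-(2+t)v}\Big]=\Big[8\Big(1-\frac{4+3t}8\,v\Big)+(e^t-5)(1-v)\Big]e^{-(2+t)v}.
\end{equation}
The integral of its left side from $0$ to $4$ is $(e^4+11)e^{-6v}$. In terms of states, this reads
\begin{equation}
(e^4+11)\,\tau=32\,\sigma_{\rm sq}+\int_0^4(e^t-5)\,\sigma_{(1+t)/2}\,dt .
\label{eq:exact}
\end{equation}
The coefficient $e^t-5$ changes sign. What matters, however, is the total weight of each state $D(\beta)(P/2)D(\beta)^\dagger$ in the last term, which is
\begin{equation}
\mu(\beta)=\frac4{\pi^2}\int_0^4\frac{e^t-5}{(1+t)^2}\,h(t)\,dt,\qquad h(t)=e^{-2|\beta|^2/(1+t)} .
\end{equation}
Since $h$ is non-decreasing, $(e^t-5)[h(t)-h(\ln5)]\ge0$ for all $t$ in the interval. Using $\int_0^45(1+t)^{-2}dt=4$, we obtain
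\begin{equation}
\mu(\beta)\ge\frac4{\pi^2}\,h(\ln5)\left[\int_0^4\frac{e^t}{(1+t)^2}\,dt-4\right].
\end{equation}
The integrand has a convex logarithm and is therefore convex. Its integral is at least the sum of its values at the midpoints $t=\frac12,\frac32,\frac52,\frac72$, and this sum exceeds
\[
0.73+0.71+0.99+1.63=4.06 .
\]
Hence $\mu(\beta)>0$ for every $\beta$. Equation~(\ref{eq:exact}) is thus a decomposition (\ref{eq:mix}) with $p=0$, which proves Eq.~(\ref{eq:perfect}). Bob needs his squeezers in a fraction $32/(e^4+11)\approx0.49$ of the runs.

It remains to check that the operators (\ref{eq:M}) are bounded. The Bargmann function of $G_k\ket\psi$ is a polynomial times $\exp(\frac12x^TYx+\ell^Tx)$, and such a function is normalizable if $\|Y\|<1$. The operator $\tau^{-1/2}\propto q^{-\hat n}$ replaces $Y$ by $Y/q^2$. Without squeezing, $Y=0$. With 3~dB of squeezing, $\|Y\|=1/3$, while $q^2\ge5/7$. In both cases $\tau^{-1/2}G_kP$ is bounded. The same holds for $\tau'$, which is proportional to $\tau$ except on the vacuum.

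\subsection{Limits of linear and Gaussian receivers}

For all upper bounds on $F$ we use the entanglement fidelity $F_e$, the overlap with $\ket\Phi$ after half of $\ket\Phi$ has been teleported. If the channel has Kraus operators $K_i$, then $F_e=\frac14\sum_i|\Tr PK_iP|^2$. For a $2\times2$ matrix $X$, we have $\int d\psi\,|\!\braket{\psi|X|\psi}\!|^2=(|\Tr X|^2+\Tr X^\dagger X)/6$. It follows that
\begin{equation}
F\le\frac{2F_e+1}3,
\label{eq:Fe}
\end{equation}
even when the output leaves the qubit subspace.

Let the input be half of $\ket\Phi$, and let Alice perform any measurement. Denote by $\rho_k$ Bob's state for the outcome $k$, before his unitary correction $L_k$. By no-signalling, the average of $\rho_k$ is $\tau$. If the outcome $k$ leads to exact teleportation, then $\rho_k=L_k^\dagger(P/2)L_k$.

For a linear receiver, define the Hermitian operator $W$ as $e$ times the uniform average of $D(\xi)$ over the sphere $v=1$. The state $L_k^\dagger(P/2)L_k$ is a displaced copy of $P/2$, so Eq.~(\ref{eq:chi}) gives
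\begin{equation}
\Tr\big[WL_k^\dagger(P/2)L_k\big]=0,\qquad\Tr[W\tau]=e^{-2N}.
\label{eq:W}
\end{equation}
We claim that $\|W\|=1$. The operator $W$ commutes with all interferometers, so by Schur's lemma it equals a constant $w_n$ on the $n$-photon subspace. The second relation in Eq.~(\ref{eq:W}) holds for every $N$. With $x=N/(N+1)$ it reads $\sum_n(n+1)w_nx^n=(1-x)^{-2}e^{-2x/(1-x)}$, and integration gives
\begin{equation}
1-2\sum_{n\ge0}w_nx^{n+1}=\exp\Big(1-\frac{1+x}{1-x}\Big).
\end{equation}
The right side is analytic in the unit disc, with modulus at most $e$. Parseval's identity yields $\sum_nw_n^2\le(e^2-1)/4<2$. Since $w_0=1$, all other $|w_n|$ are below 1, as claimed.

Suppose that Alice announces a failure with probability $p'$ and that all other outcomes are exact. Only the failures contribute to $\Tr[W\tau]$, so $e^{-2N}\le p'$. Thus Eq.~(\ref{eq:new}) is optimal.

For a general protocol with a linear receiver, let $T_k$ be the trace distance between $\rho_k$ and $L_k^\dagger(P/2)L_k$. Equation~(\ref{eq:W}) implies $T_k\ge|\Tr W\rho_k|/2$, so the average of $T_k$ is at least $e^{-2N}/2$. Two states at trace distance $T$ have fidelity at most $1-T^2$~\cite{FvG}, and a partial trace cannot lower the fidelity. The overlap of the conditional output with $\ket\Phi$ is therefore at most $1-T_k^2$. By convexity $1-F_e\ge e^{-4N}/4$, and Eq.~(\ref{eq:Fe}) gives the lower bound in Eq.~(\ref{eq:det}).

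Finally, let the $L_k$ be arbitrary Gaussian unitaries on Bob's two modes, and suppose that all outcomes are exact. Then $\eps^2=\braket{0|\tau|0}$ is the average of $\frac12\|PL_k\ket0\|^2$. A Gaussian state has a positive Wigner function and hence a positive mean parity. Its probability of containing one photon is thus below $1/2$. This gives $\eps^2<1/4$, that is, $N>1$.

\subsection{Limits of a Gaussian sender}

Let Alice and Bob share any finite number of pairs of squeezing $r$. Alice adds finitely many vacuum modes and alternates Gaussian unitaries with homodyne detections. We may assume that she measures all her modes and sends the whole record $k$, since Bob can ignore part of it. Let $K_k$ be the resulting Kraus operator from the input to Bob's modes.

First we determine the form of $K_k$. For a fixed record, Alice projects onto a joint eigenvector of a complete set of commuting quadratures. Up to an interferometer, this is a product of position eigenvectors. Its Bargmann function is therefore proportional to $\exp(\frac12y^TZy+\ell^Ty)$, with $Z$ symmetric and unitary. Setting the variables of the vacuum modes to zero leaves a principal submatrix, again called $Z$, with $\|Z\|\le1$. We label its blocks by 1 for the input and 2 for her halves of the pairs. Contraction with the pairs replaces $y_2$ by $qx$, where $x$ is Bob's Bargmann variable. Hence $K_k\ket0$ is a Gaussian vector with quadratic coefficient $Y=q^2Z_{22}$, and
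\begin{equation}
K_k\ket\psi=\big[\ell_1^T\psi+q(Z_{21}\psi)^Tb^\dagger\big]K_k\ket0,
\label{eq:affine}
\end{equation}
where $b^\dagger$ is the column of Bob's creation operators.

Write $K_k\ket0=\sqrt{\omega(k)}\,G\ket0$ with a Gaussian unitary $G$. Since $G^\dagger b^\dagger G$ is affine in the mode operators,
\begin{equation}
K_k\ket\psi=\sqrt{\omega(k)}\;G\big[(\gamma^\dagger\psi)\ket0+A\ket\psi\big].
\label{eq:form}
\end{equation}
Here $\gamma\in\mathbb C^2$, and $A$ maps the qubit into Bob's one-photon subspace. All of $G$, $\gamma$ and $A$ may depend on $k$.

Put $B=A^\dagger A$ and $\delta b=b-\langle b\rangle$, with expectations taken in $G\ket0$. Comparing the parts of Eqs.~(\ref{eq:affine}) and (\ref{eq:form}) orthogonal to $G\ket0$ gives $B=q^2Z_{21}^\dagger CZ_{21}$, where $C_{ij}=\langle\delta b_i\,\delta b_j^\dagger\rangle$. The relation $\delta b\,G\ket0=Y\delta b^\dagger G\ket0$ implies $C=1+YC^TY^\dagger$. As $\|Y\|<1$, its unique solution is $C=(1-YY^\dagger)^{-1}$. From $\|Z\|\le1$ we have
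\[
Z_{21}Z_{21}^\dagger\le1-Z_{22}Z_{22}^\dagger\le1-YY^\dagger=C^{-1},
\]
so $\|C^{1/2}Z_{21}\|\le1$. Let $\E$ denote the average with the probability density $\omega$. This norm bound and the completeness relation $\int dk\,K_k^\dagger K_k=1$ give
\begin{equation}
0\le B\le q^2,\qquad\E\,\gamma=0,\qquad\E\,[B+\gamma\gamma^\dagger]=1 .
\label{eq:constraints}
\end{equation}

Second, we optimize over Bob's operations, following Ref.~\cite{GW}. Put $H=B+\gamma\gamma^\dagger$, so that $K_kP=\sqrt\omega\,VH^{1/2}$ with an isometry $V$. For any Kraus operators $R_i$ of Bob, the Cauchy--Schwarz inequality gives
\[
\sum_i\big|\Tr(PR_iVH^{1/2})\big|^2\le\Tr H^{1/2}\sum_i\Tr\big(H^{1/2}V^\dagger R_i^\dagger PR_iV\big)\le\big(\Tr H^{1/2}\big)^2 .
\]
The last expression equals $\Tr H+2\sqrt{\det H}$, and $\E\Tr H=2$. By Eq.~(\ref{eq:Fe}),
\begin{equation}
F\le\frac{2+\E\sqrt{\det H}}3 .
\label{eq:detH}
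\end{equation}
Let $\lambda_-\le\lambda_+$ be the eigenvalues of $H$. Testing $H$ on a vector orthogonal to $\gamma$ shows that $\lambda_-\le q^2$. Therefore
\[
\E\sqrt{\lambda_-\lambda_+}\le\sqrt{\E\lambda_-\,(2-\E\lambda_-)}\le\sqrt{q^2(2-q^2)}=\sqrt{1-\eps^2},
\]
which proves Eq.~(\ref{eq:adapt}).

Third, suppose that Alice's settings are fixed in advance. Then $Z$ and $B$ do not depend on $k$, the vectors $\ell$ and $\gamma$ are affine in $k$, and $\omega$ is Gaussian. By Eq.~(\ref{eq:constraints}), $\gamma$ is a centred Gaussian vector with $\E\gamma\gamma^\dagger=1-B$. In an eigenbasis of $B$, with eigenvalues $B_1,B_2\in[0,q^2]$,
\[
\det H=B_1B_2+B_2|\gamma_1|^2+B_1|\gamma_2|^2 .
\]
This is distributed as $B_1B_2+\sum_{i=1}^4c_ix_i^2$, where the $x_i$ are independent standard normal variables, $c_i\ge0$, and $\sum_ic_i=B_1+B_2-2B_1B_2$. The mean of its square root is concave and symmetric in the $c_i$, so it is largest when they are equal. Since $s=\frac12\sum_ix_i^2$ has density $se^{-s}$,
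\begin{equation}
\E\sqrt{\det H}\le\int_0^\infty se^{-s}\sqrt\varphi\;ds,\qquad\varphi=B_1B_2+\frac s2(B_1+B_2-2B_1B_2).
\end{equation}

This integral is non-decreasing in $B_1$. Indeed, $\partial\varphi/\partial B_1=B_2+s(1-2B_2)/2$ is non-negative if $B_2\le1/2$. If $B_2>1/2$, both this derivative and $\varphi^{-1/2}$ are non-increasing in $s$. By Chebyshev's integral inequality, the mean of their product is then at least the product of their means, and the mean of the derivative is $1-B_2>0$. The same argument applies to $B_2$. The maximum thus lies at $B_1=B_2=q^2$, where $\varphi=q^2(q^2+\eps s)$. With this value, Eq.~(\ref{eq:detH}) coincides with Eq.~(\ref{eq:rot}). Hence the standard CV BSM is optimal among non-adaptive Gaussian senders.

\subsection{Limit of two Gaussian stations}

It remains to prove Eq.~(\ref{eq:gauss}). Let Bob be Gaussian as well. We may assume that he homodynes all modes except the two outputs, because discarding a mode is equivalent to ignoring its measurement result. Gaussian unitaries and homodyne projections map a Gaussian wave function to a Gaussian one, and its multiples by affine functions to such multiples. For the combined record of both stations, the Kraus operator $K'$ therefore again has the form (\ref{eq:form}), with quantities $\omega'$, $G'$, $\gamma'$ and $A'$. Completeness gives $\E[\Tr B'+|\gamma'|^2]=2$, where $B'=A'^\dagger A'$.

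Bob's operations preserve the inner product of $K_k\ket0$ and $K_k\ket\psi$ after integration over his results. Hence $\gamma$ is the conditional mean of $\gamma'$ given $k$, and
\begin{equation}
\E|\gamma'|^2\ge\E|\gamma|^2=2-\E\Tr B\ge2\eps .
\label{eq:gamma}
\end{equation}

Write $G'=D(\alpha)S'$, where $S'$ commutes with the parity $(-1)^{\hat n}$, and let $\Pi$ project onto even total photon number. Since $G'(-1)^{\hat n}G'^\dagger=D(2\alpha)(-1)^{\hat n}$, we have $PG'\Pi G'^\dagger P=\frac12[P-PD(2\alpha)P]$. With $y=2|\alpha|^2$, its eigenvalues are
\[
\kappa_1=\frac{1-(1-2y)e^{-y}}2,\qquad\kappa_2=\frac{1-e^{-y}}2 .
\]
The inequality $ye^{-y}\le1-e^{-y}$ shows that $\kappa_2\le\kappa_1\le3\kappa_2$. Put $\kappa=\kappa_1+\kappa_2$. From $\proj0\le\Pi$ and $P\le1-\Pi$ we obtain
\[
\|PG'\ket0\|^2\le\kappa_1\le\tfrac34\kappa,\qquad\Tr(PG'PG'^\dagger)\le2-\kappa .
\]
Applying the Cauchy--Schwarz inequality to each term of Eq.~(\ref{eq:form}), and then to their sum, gives
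\begin{equation}
\frac{|\Tr PK'P|^2}{\omega'}\le\Big(|\gamma'|\sqrt{3\kappa/4}+\sqrt{\Tr B'}\sqrt{2-\kappa}\Big)^2\le2\Big(\tfrac34|\gamma'|^2+\Tr B'\Big).
\end{equation}
Averaging and using Eq.~(\ref{eq:gamma}), we find $F_e\le1-\E|\gamma'|^2/8\le1-\eps/4$. Equation~(\ref{eq:Fe}) then gives $F\le1-\eps/6$.

\end{document}
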